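\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exam}[lem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Ui}{\mathbf{U}^\imath}
\newcommand{\N}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
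\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\title[Overlap formulae for QSP]{Overlap formulae for split affine quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\U,\Ui)$ be a split affine quantum symmetric pair of any untwisted type. A homomorphism $M\otimes V\to M$ of finite dimensional $\Ui$-modules defines a matrix product state on the $\U$-module $V$. We compute its overlap with the Bethe vector of any admissible solution of the Bethe equations. The overlap vanishes unless the Bethe roots form inverse pairs. If they do, it is a Gaudin determinant times an evaluation of a weighted boundary $q$-character of $M$. This establishes, for split pairs, the trigonometric form of a formula proposed by Gombor. The main tool is a refinement of the Li--Prze\'zdziecki coproduct formula for the Drinfeld--Cartan operators $\Theta_i(z)$.
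\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Solutions of the reflection equation enter the theory of integrable spin chains in two ways. They describe boundary conditions of open chains, and they also produce distinguished states of periodic chains, called integrable matrix product states \cite{PPV}. The overlaps of these states with Bethe vectors are the initial data of integrable quenches, and they compute one-point functions in defect conformal field theory \cite{LKZ,LGKLP}. In the known examples, the normalized overlap is a ratio of two Gaudin-type determinants, multiplied by a prefactor which depends on the state.

This pattern was discovered for the N\'eel state of the XXZ chain in \cite{BNWC}, and extended to other two-site states in rank one in \cite{Poz,GP}. Gombor proposed a general formula for rational chains of classical type \cite{Gom1}, and proved it for $\mathfrak{gl}_N$ \cite{Gom2}, leaving the orthogonal and symplectic cases as a conjecture (see \cite{Gom3} for recent developments). His proof relies on the RTT presentation and on recursions for nested Bethe vectors. To our knowledge, no general overlap formula has been proved for trigonometric chains of rank greater than one, or in any exceptional type. Two questions arise. Does the determinant structure persist for every simple Lie algebra $\g$? If so, what is the meaning of the prefactor?

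We answer both questions for the trigonometric chains and states attached to a split affine quantum symmetric pair $(\U,\Ui)$, where $\U=U_q(L\g)$. Let $V$ be a finite dimensional $\U$-module with a symmetric highest weight vector $v$ (Definition \ref{def: mps}), and let $M$ be any finite dimensional $\Ui$-module. A $\Ui$-homomorphism $f\colon M\otimes V\to M$ determines a matrix product state and a vacuum operator,
\[
\Psi_f(x)=\Tr_M f(-\otimes x)\quad (x\in V),\qquad G=f(-\otimes v)\in\End(M).
\]
Let $w(\bt)\in V$ be the Bethe vector of an admissible solution $\bt$ of the Bethe equations. Our main result (Theorem \ref{thm: main}) has two parts. The \emph{selection rule} says that $\Psi_f(w(\bt))=0$ unless the Bethe roots split into pairs $u_j,u_j^{-1}$ of a common colour $i(j)$. In the paired case we have the \emph{overlap formula}
\begin{equation}\label{intro 1}
\Psi_f(w(\bt))=\prod_{j}\frac{(q_{i(j)}-q_{i(j)}^{-1})(1-u_j^2)}{1-q_{i(j)}^2u_j^2}\cdot
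\Tr_M\Big(G\prod_j\Theta_{i(j)}(u_j)\Big)\cdot\det\cG^+ .
\end{equation}
Here $\cG^+$ is the Gaudin matrix of half size, and $\Theta_i(z)$ are the Drinfeld--Cartan series of the Lu--Wang presentation of $\Ui$ \cite{LW,Zh1}.

The idea behind the proof comes from Li and Prze\'zdziecki \cite{LP}. Building on \cite{Prz}, they showed by a reduction to rank one that, in classical types,
\begin{equation}\label{intro 2}
\Delta(\Theta_i(z))\equiv\Theta_i(z)\otimes\phi_i^-(z^{-1})\phi_i^+(z)\mod (\Ui\otimes\U_+)[[z]],
\end{equation}
where $\U_+$ is spanned by the elements of positive weight. Thus $\Theta_i(z)$ acts triangularly on tensor products, and they used this to find its eigenvalues. We study its \emph{eigenvectors}, for a second tensor factor built from the Bethe roots. These eigenvectors determine all off-shell overlaps. They become singular when two Bethe roots are mutually inverse, and the singularities produce \eqref{intro 1}.

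\subsection{Proof strategy}
The argument is uniform in $\g$, $V$ and $M$, and does not use the RTT presentation. It has four steps.

\emph{Step 1: refine the coproduct formula.} In \S\ref{sec: coproduct} we prove a logarithmic form of \eqref{intro 2} in all untwisted types, and show that its error term involves only the generators $x^+_{j,r}$ in the second factor. The formula can then be evaluated in a finite dimensional algebra $\cS$, introduced in \S\ref{sec: bethe}, with one generator for each Bethe root.

\emph{Step 2: derive a sum formula.} In \S\ref{sec: off} we encode the eigenvectors in one element $Z\in\End(M)\otimes\cS$, which depends on neither $V$ nor $f$. Because $f$ commutes with $\Theta_i(z)$, the off-shell overlaps are the coefficients of $ZG\Lambda(Z)^{-1}$, for an explicit automorphism $\Lambda$ of $\cS$.

\emph{Step 3: compute the residues of $Z$.} In \S\ref{sec: aux} we reduce this to a calculation in the $q$-Onsager algebra. The residue at a pair of inverse roots is a scalar multiple of $\Theta_i$.

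\emph{Step 4: impose the Bethe equations.} In \S\ref{sec: on} the residues give a recursion in the number of pairs, which is solved by the Gaudin determinant.

The passage from a sum formula to a determinant goes back to Korepin \cite{Kor}, and was adapted to overlaps by Gombor and Pozsgay \cite{GP,Gom2}. In Step 1 we adapt the way Khoroshkin and Tolstoy \cite{KT} used translations to reach the Drinfeld coproduct. A twist closely related to $Z$ is predicted in \cite{ALPV}. What is new here is the derivation of the sum formula and its residues from \eqref{intro 2}.

\subsection{Application to $q$-characters}
The trace in \eqref{intro 1} is a sum over the joint spectrum of the $\Theta_i(z)$, that is, over the terms of the boundary $q$-character of $M$ defined in \cite{LP}. Boundary $q$-characters therefore govern overlaps, much as ordinary $q$-characters govern the eigenvalues of transfer matrices \cite{FR}. We explain this and give examples in \S\ref{sec: qchar}.

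\subsection{Scope}
We treat split pairs and transcendental $q$. Rational chains are not considered. Admissibility (Definition \ref{def: adm}) consists of the usual conditions on ratios of Bethe roots, together with the exclusion of finitely many values, among them $\pm1$. Finally, \eqref{intro 1} concerns the canonically normalized Bethe vector. The second determinant in the physics literature appears on dividing by its norm, which does not involve $\Ui$ and is not computed here.

\section{Preliminaries}

The ground field is $\C$, and $q\in\C^\times$ is transcendental over $\mathbb{Q}$.

\subsection{Quantum affine algebras}
Let $\g$ be a simple Lie algebra with simple roots $\alpha_i$ $(i\in\I_0)$, and put $\I=\I_0\cup\{0\}$. Short roots have square length $2$. We set $q_i=q^{(\alpha_i,\alpha_i)/2}$, $\nu_i=q_i-q_i^{-1}$ and $c_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. The untwisted quantum affine algebra $U_q(\widehat\g)$ has generators $E_i,F_i,K_i^{\pm1}$ $(i\in\I)$ and coproduct
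\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\quad\Delta(K_i)=K_i\otimes K_i .
\]
Its level zero quotient $\U=U_q(L\g)$ has Drinfeld generators $x^\pm_{i,r},h_{i,m},K_i^{\pm1}$ $(i\in\I_0)$, see \cite{Beck}. We normalize them by
\[
\phi_i^\pm(z)=\sum_{s\ge0}\phi^\pm_{i,\pm s}z^{\pm s}=K_i^{\pm1}\exp\Big(\pm\nu_i\sum_{m\ge1}h_{i,\pm m}z^{\pm m}\Big),
\]
so that $[h_{i,m},x^\pm_{j,r}]=\pm\frac1m[mc_{ij}]_{q_i}x^\pm_{j,r+m}$. For $m\geq 1$, put $\bar h_{i,m}=h_{i,m}-h_{i,-m}$.

The algebra $\U$ is bigraded by $\deg x^\pm_{i,r}=(\pm\alpha_i,r)$. We call the two components the \emph{weight} and the \emph{loop degree}. Let $\U_+$ be the span of the elements whose weight is a nonempty sum of simple roots. Let $\U_{\ne i,+}$ be the span of those whose weight has non-negative coefficients at all $\alpha_j$ with $j\ne i$, not all zero. We write $\N$ for the subalgebra generated by all $x^+_{i,r}$, and $\N_+=\N\cap\U_+$. Let $\PP=\N\rtimes\C[h_{i,m}]$ be the subalgebra generated by $\N$ and all $h_{i,m}$. Finite dimensional $\U$-modules are assumed to be of type~$1$.

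\subsection{The braid group action}\label{subsec: braid}
We use Lusztig's automorphisms $T_j=T''_{j,1}$, so $T_j(E_j)=-F_jK_j$ and $T_j(F_j)=-K_j^{-1}E_j$. By \cite[\S5.3, \S37.3]{Lus}, there is a power series $R_j$ in $K_j^{-1}E_j\otimes F_jK_j$, with constant term $1$, such that
\begin{equation}\label{eq: Rj}
\Delta(T_jx)\,R_j=R_j\,(T_j\otimes T_j)\Delta(x).
\end{equation}

Regard the fundamental coweights $\omega_i$ as elements of the extended affine Weyl group, and put $\omega_i'=\omega_is_i$. For suitable signs $o(i)$ we have $x^+_{i,r}=(o(i)T_{\omega_i})^{-r}E_i$ and $x^-_{i,r}=(o(i)T_{\omega_i})^{r}F_i$. If $\omega$ is a dominant coweight, then $T_\omega$ fixes each $h_{i,m}$ and sends degree $(\gamma,r)$ to degree $(\gamma,r-\langle\gamma,\omega\rangle)$.

Given a reduced expression $y=\pi s_{j_1}\cdots s_{j_l}$, put
\[
y_k=\pi s_{j_1}\cdots s_{j_{k-1}},\qquad X_k=T_{y_k}(F_{j_k}K_{j_k})\qquad(1\le k\le l).
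\]
We need the following standard facts about these root vectors \cite{Beck,Dam1,EKP}. If $y=\omega$ is a dominant coweight, then every $X_k$ lies in $\N$, and their degrees are the pairs $(\alpha,-r)$ with $\alpha$ a positive root and $0<r\le\langle\alpha,\omega\rangle$, each occurring once. For $y=\omega_i'$, one removes $(\alpha_i,-1)$ from the list for $\omega_i$.

Let $\widehat\otimes$ be the completed tensor product in which the loop degree of the second factor may tend to $-\infty$. As $y$ runs over the positive multiples of $\sum_i\omega_i$, the ordered products $\prod_k(T_{y_k}\otimes T_{y_k})(R_{j_k})$ converge to an element
\[
J\in1+\U\,\widehat\otimes\,\N_+ .
\]
Up to conventions, it is a triangular factor of the universal $R$-matrix.

\begin{thm}[\cite{KT}, see also \cite{EKP,Dam2}]\label{thm: twist}
For $x\in\PP$ we have $\Delta(x)J=J\Delta^D(x)$, where $\Delta^D$ is the Drinfeld coproduct:
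\[
\Delta^D(h_{i,m})=h_{i,m}\otimes1+1\otimes h_{i,m},\qquad
\Delta^D(x^+_{i,r})=x^+_{i,r}\otimes1+\sum_{s\ge0}\phi^+_{i,s}\otimes x^+_{i,r-s}.
\]
\end{thm}

In particular $\Delta(\PP)\subset\U\otimes\PP$, and $\Delta(h_{i,m})\equiv\Delta^D(h_{i,m})$ modulo $\U\otimes\N_+$.

\subsection{Quantum symmetric pairs of split affine type}
Let $\Ui$ be the subalgebra of $U_q(\widehat\g)$ generated by
\[
B_j=F_j-K_j^{-1}E_j\qquad(j\in\I).
\]
It embeds in $\U$, and it is a right coideal since $\Delta(B_j)=B_j\otimes K_j^{-1}+1\otimes B_j$ \cite{Kolb}. In the notation of \cite{LP}, we have set $\mathbb{K}_j=1$ and $\mathbf{s}=0$. Other values of $\mathbb{K}_j$ are reached by rescaling the generators, and other values of $\mathbf s$ correspond to one-dimensional $\Ui$-modules.

The extended affine braid group acts on $\Ui$ by automorphisms $\TT_y$, with $\TT_j(B_j)=B_j$ \cite{LW,Zh1}. By \cite[Theorem A]{Zh2}, which extends \cite{WZ} to Kac--Moody type, there is a power series $Y_j$ in $F_jK_j$, with constant term $1$, such that
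\begin{equation}\label{eq: Yj}
\TT_j(b)\,Y_j=Y_j\,T_j(b)\qquad(b\in\Ui).
\end{equation}
Explicitly, $Y_j=T_j(\Upsilon_j)^{-1}$, where $\Upsilon_j$ is the rank one quasi $K$-matrix.

\subsection{Rank one subalgebras}
For $i\in\I_0$, put $A_{i,r}=(o(i)\TT_{\omega_i})^{-r}B_i$. We write $\Theta_i(z)$ for the series denoted by $\grave\Theta_i(z)$ in \cite{LP}, and define $H_{i,m}$ and $\theta_{i,k}$ by
\[
\Theta_i(z)=\exp\Big(\nu_i\sum_{m\ge1}H_{i,m}z^m\Big),\qquad \sum_{k\in\Z}\theta_{i,k}z^k=\nu_i^{-1}(1-z^2)\Theta_i(z).
\]
Our $H_{i,m}$ differ from those of \cite{LW} by additive constants. By \cite{BK,LW,Zh1}, all the $H_{i,m}$ commute, and
\begin{gather}
[H_{i,1},A_{i,r}]=[2]_{q_i}(A_{i,r+1}-A_{i,r-1}),\label{eq: HA}\\
\begin{split}
q_i^2A_{i,r}A_{i,s+1}-A_{i,s+1}A_{i,r}+q_i^2A_{i,s}A_{i,r+1}&-A_{i,r+1}A_{i,s}\\
&=\theta_{i,s-r+1}+\theta_{i,r-s+1}.
\end{split}\label{eq: AA}
\end{gather}
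Taking $r=s=-1$ gives
\begin{equation}\label{eq: H1}
H_{i,1}=\theta_{i,1}=q_i^2A_{i,-1}A_{i,0}-A_{i,0}A_{i,-1}.
\end{equation}
The automorphism $\TT_{\omega_j}$ fixes $A_{i,r}$ for $j\neq i$, and $o(i)\TT_{\omega_i}$ shifts $r$. Hence \eqref{eq: AA} implies that
\begin{equation}\label{eq: TH}
\TT_{\omega_j}(H_{i,m})=H_{i,m}\qquad(i,j\in\I_0).
\end{equation}

Let $\U_{[i]}\cong U_{q_i}(L\mathfrak{sl}_2)$ be generated by the Drinfeld generators with index $i$. Let $\Ui_{[i]}$ be generated by $A_{i,0}$ and $A_{i,-1}$. It is a copy of the $q_i$-Onsager algebra and contains all $A_{i,r}$ and $H_{i,m}$. The coproduct of the rank one pair becomes the homomorphism $\Delta_{[i]}\colon\Ui_{[i]}\to\Ui_{[i]}\otimes\U_{[i]}$ given by
\begin{equation}\label{eq: Di}
\begin{aligned}
\Delta_{[i]}(A_{i,0})&=A_{i,0}\otimes K_i^{-1}+1\otimes(x^-_{i,0}-K_i^{-1}x^+_{i,0}),\\
\Delta_{[i]}(A_{i,-1})&=A_{i,-1}\otimes K_i+1\otimes(x^-_{i,1}-x^+_{i,-1}K_i).
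\end{aligned}
\end{equation}
Taking logarithms in the rank one case of \eqref{intro 2} gives the following.

\begin{thm}[{\cite[Theorem 7.5]{Prz}}]\label{thm: rank one}
We have $\Delta_{[i]}(H_{i,m})\equiv H_{i,m}\otimes1+1\otimes\bar h_{i,m}$ modulo $\Ui\otimes\U_+$.
\end{thm}

\section{A refined coproduct formula}\label{sec: coproduct}

This section is devoted to the following strengthening of \eqref{intro 2}. Throughout, the weight and the loop degree of a tensor refer to its second factor.

\begin{thm}\label{thm: coproduct}
For all $\g$, $i\in\I_0$ and $m\ge1$,
\[
\Delta(H_{i,m})=H_{i,m}\otimes1+1\otimes\bar h_{i,m}+\Omega_{i,m},\qquad\Omega_{i,m}\in\Ui\otimes\N_+ .
\]
\end{thm}

We first compare the two braid group actions at the level of the coproduct.

\begin{lem}\label{lem: Xi}
For $j\in\I$, there is a series $\Xi_j=\sum_{n\ge0}c_n\otimes(F_jK_j)^n$, with $c_n\in\C[B_j]$ and $c_0=1$, such that
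\[
\Delta(\TT_jb)\,\Xi_j=\Xi_j\,(\TT_j\otimes T_j)\Delta(b)\qquad(b\in\Ui).
\]
\end{lem}

\begin{proof}
Put $\Xi_j=\Delta(Y_j)R_j(Y_j^{-1}\otimes1)$, acting on tensor products of integrable $U_q(\widehat\g)$-modules. The required identity holds on such modules by \eqref{eq: Rj} and \eqref{eq: Yj}. Since $\Delta(F_jK_j)=F_jK_j\otimes1+K_j\otimes F_jK_j$, the operator $\Xi_j$ has the stated form, for certain operators $c_n$ with $c_0=1$. Now take $b=B_j$ and compare the terms with second factor $(F_jK_j)^nK_j^{-1}$. With $c_{-1}=0$, this gives
\[
B_jc_n+q_j^{-2}c_{n-1}+\nu_j^{-1}q_j^{-n}[n+1]_{q_j}c_{n+1}=0 .
\]
Hence $c_n\in\C[B_j]$. Integrable modules separate the elements of $U_q(\widehat\g)$ \cite[3.5.4]{Lus}, so the identity holds degree by degree in the algebra.
\end{proof}

For a reduced expression of $y$ as in \S\ref{subsec: braid}, let $\Xi_y$ be the ordered product $\prod_k(\TT_{y_k}\otimes T_{y_k})(\Xi_{j_k})$. Its second factors are monomials in the $X_k$, and it has finitely many terms in each degree. Iterating Lemma \ref{lem: Xi}, we get
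\begin{equation}\label{eq: Xiy}
\Delta(\TT_yb)=\Xi_y\cdot(\TT_y\otimes T_y)\Delta(b)\cdot\Xi_y^{-1}.
\end{equation}
The next lemma is a coproduct version of the weak compatibility in \cite[\S7]{LP}.

\begin{lem}\label{lem: weak}
For $b\in\Ui_{[i]}$, we have $\Delta(b)\equiv\Delta_{[i]}(b)$ modulo $\Ui\otimes\U_{\ne i,+}$.
\end{lem}

\begin{proof}
The subspace $\Ui\otimes\U_{\ne i,+}$ is closed under products and under multiplication by $\Ui\otimes\U_{[i]}$, so it is enough to check the two generators. For $A_{i,0}=B_i$ we have equality. Next, $A_{i,-1}=o(i)\TT_{\omega_i'}B_i$, and
\[
T_{\omega_i'}(B_i)=T_{\omega_i}(F_i-E_iK_i)=o(i)(x^-_{i,1}-x^+_{i,-1}K_i),\qquad T_{\omega'_i}(K_i^{-1})=K_i .
\]
Thus \eqref{eq: Xiy} says that $\Delta(A_{i,-1})$ is the conjugate of $\Delta_{[i]}(A_{i,-1})$ by $\Xi_{\omega_i'}$. For $y=\omega_i'$, the weight of each $X_k$ is a positive root other than $\alpha_i$, so $X_k\in\U_{\ne i,+}$.
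\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: coproduct}]
Drop the indices $i,m$, and define $\Omega$ by the formula in the theorem.

We first show that $\Omega\in\Ui\otimes\U_+$. Fix $j\in\I_0$. Let $d$ be the smallest value of $\langle\gamma,\omega_j\rangle$ on the weights $\gamma$ occurring in $\Delta(H)$, and let $\Delta(H)_d\neq0$ be the corresponding component. The non-constant terms of $\Xi_{\omega_j}$ have $\langle\gamma,\omega_j\rangle>0$. By \eqref{eq: TH} and \eqref{eq: Xiy}, the element $\Delta(H)_d$ is therefore fixed by $\TT_{\omega_j}\otimes T_{\omega_j}$. This map shifts its loop degrees by $-d$. As $\Delta(H)_d$ is a finite sum, $d=0$. So all weights in $\Delta(H)$ are non-negative. By Lemma \ref{lem: weak} and Theorem \ref{thm: rank one}, the component of weight zero is $H\otimes1+1\otimes\bar h$.

Now let $y=k\sum_j\omega_j$ with $k\geq1$. By \eqref{eq: TH} and \eqref{eq: Xiy},
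\[
\Delta(H)=\Xi_y(H\otimes1+1\otimes\bar h)\Xi_y^{-1}+\Xi_y\cdot(\TT_y\otimes T_y)(\Omega)\cdot\Xi_y^{-1}.
\]
We have $\Xi_y\in1+\Ui\,\widehat\otimes\,\N_+$ and $[\bar h,\N_+]\subset\N_+$. Hence the first summand lies in $H\otimes1+1\otimes\bar h+\Ui\,\widehat\otimes\,\N_+$. The map $T_y$ lowers loop degrees on $\U_+$ by at least $k$, and $\Xi_y^{\pm1}$ has only non-positive loop degrees. For large $k$, the second summand thus has no component in any loop degree occurring in $\Omega$. It follows that $\Omega\in\Ui\otimes\N_+$.
\end{proof}

\section{Bethe vectors and matrix product states}\label{sec: bethe}

From now on, $M$ is a finite dimensional $\Ui$-module and $V$ is a finite dimensional $\U$-module. We fix a nonzero $v\in V$ which is killed by all $x^+_{i,r}$ and is an eigenvector of all $\phi^\pm_i(z)$. The eigenvalues of $\phi_i^\pm(t^{-1})$ on $v$ are expansions of one rational function,
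\[
\lambda_i(t)=\prod_k\frac{q_it-a_{i,k}}{t-q_ia_{i,k}},
\]
where $\prod_k(1-za_{i,k})$ is the $i$-th Drinfeld polynomial of $v$.

\subsection{Matrix product states}

\begin{defi}\label{def: mps}
The vector $v$ is \emph{symmetric} if $\lambda_i(t)\lambda_i(t^{-1})=1$ for all $i$, or equivalently if $\bar h_{i,m}v=0$ for all $i,m$. Given a $\Ui$-homomorphism $f\colon M\otimes V\to M$, write $f(x)=f(-\otimes x)\in\End(M)$ for $x\in V$. The \emph{matrix product state} of $f$ is the functional $\Psi_f(x)=\Tr_Mf(x)$, and its \emph{vacuum operator} is $G=f(v)$.
\end{defi}

We assume henceforth that $v$ is symmetric, and fix $f$. By Theorem \ref{thm: coproduct}, $\Delta(H_{i,m})$ acts on $M\otimes v$ as $H_{i,m}\otimes1$. Therefore
\begin{equation}\label{eq: GH}
[G,H_{i,m}]=0 .
\end{equation}

\begin{rem}
Homomorphisms $f_k\colon M\otimes V_k\to M$ compose to give a homomorphism $f$ for $V=V_1\otimes\cdots\otimes V_L$, with
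\[
\Psi_f(x_1\otimes\cdots\otimes x_L)=\Tr_M\big(f_L(x_L)\cdots f_1(x_1)\big).
\]
This explains the name. The basic examples come from tensor $K$-matrices \cite{AV}. These are $\Ui$-homomorphisms $M\otimes W\to M\otimes W'$, where $W'$ is a Chevalley twist of $W$. Contracting $W'$ with its dual $W''$ gives a homomorphism $M\otimes W\otimes W''\to M$. Such two-site blocks are the ones used in \cite{PPV,Gom1}.
\end{rem}

\subsection{Bethe vectors}
Fix colours $i_1,\dots,i_n\in\I_0$ and variables $\bt=(t_1,\dots,t_n)$. For $a\ne b$, put $s_{ab}=\mathsf s_{i_a,i_b}(t_a/t_b)$, where
\[
\mathsf s_{i,j}(x)=\frac{q^{(\alpha_i,\alpha_j)}x-1}{x-q^{(\alpha_i,\alpha_j)}}=\mathsf s_{i,j}(x^{-1})^{-1}.
\]
Let $\cS$ be the $\C(\bt)$-algebra with generators $\xi_1,\dots,\xi_n$ and relations
\[
\xi_a^2=0,\qquad\xi_a\xi_b=s_{ab}\,\xi_b\xi_a .
\]
It has a basis of increasing products $\xi_I$, for $I\subset\{1,\dots,n\}$. We denote the coefficient of $\xi_I$ by a subscript $I$, and call the coefficient of $\xi_\varnothing$ the constant term. There is an algebra homomorphism
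\[
\rho\colon\N\to\cS,\qquad x^+_{i,r}\mapsto\sum_{a:\,i_a=i}t_a^r\,\xi_a .
\]
It is the usual map from $\N$ to the shuffle algebra \cite{Enr}, followed by evaluation on the subsets of $\bt$. We make $\cS$ a $\PP$-module by letting $\N$ act by left multiplication, and $h_{i,m}$ by the derivation $\xi_a\mapsto\frac1m[mc_{i,i_a}]_{q_i}t_a^m\xi_a$.

\begin{defi}
Let $\bw=J(v\otimes1)\in V\otimes\cS$. The \emph{Bethe vector} is the coefficient $w(\bt)$ of $\xi_1\cdots\xi_n$ in $\bw$. The \emph{Bethe equations} are
\begin{equation}\label{eq: bethe}
\lambda_{i_a}(t_a)=\prod_{b\ne a}s_{ab}\qquad(1\le a\le n).
\end{equation}
\end{defi}

A priori, the coefficients of $\bw$ are defined over the completion of $\C(\bt)$ in which the homogeneous degree tends to $-\infty$. We will see in Lemma \ref{lem: w} that they are rational.

\begin{rem}
For $n=1$ we have $w(t)=\nu_i\sum_{r>0}t^{-r}x^-_{i,r}v$. In general $w(\bt)$ is, up to normalization, the weight function of Enriquez, Khoroshkin and Pakuliak \cite{EKP}. For its relation to the nested Bethe ansatz and its eigenvector property in type $\mathsf A$, see \cite{KPT,FKPR}. Our proofs use only the definition above.
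\end{rem}

\subsection{Admissibility}
For an element $\mathbf n=\sum n_{j,b}[j,b]$ of the free abelian group on $\I_0\times\C^\times$, define a family of numbers
\[
\langle\mathbf n\rangle_{i,m}=\frac1m\sum_{j,b}n_{j,b}\,[mc_{ij}]_{q_i}b^m\qquad(i\in\I_0,\ m\ge1).
\]
The matrices $([mc_{ij}]_{q_i})$ are invertible, so $\mathbf n\mapsto\langle\mathbf n\rangle$ is injective. Let $\Sigma_M$ be the union of the supports of those $\mathbf n$ for which $\langle\mathbf n\rangle$ is a difference of two joint eigenvalues of $(H_{i,m})$ on $M$. Define $\Sigma_V$ in the same way, using $(h_{i,m})_{m\geq1}$ on $V$. Both sets are finite.

\begin{defi}\label{def: adm}
A point $\bt\in(\C^\times)^n$ is \emph{admissible} if:
\begin{enumerate}
\item the $(i_a,t_a)$ are distinct, and every $s_{ab}$ is finite and nonzero;
\item $t_a\ne\pm1$ and $(i_a,t_a)\notin\Sigma_M\cup\Sigma_V$ for all $a$.
\end{enumerate}
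A \emph{pair} of $\bt$ is a set $\{a,b\}$ with $i_a=i_b$ and $t_at_b=1$.
\end{defi}

Admissibility is a Zariski open condition, and the pairs of an admissible point are disjoint. Put $\mathbf n_I=\sum_{a\in I}[i_a,t_a]$ and $\bar{\mathbf n}_I=\sum_{a\in I}[i_a,t_a^{-1}]$. Then
\[
h_{i,m}\,\xi_I=\langle\mathbf n_I\rangle_{i,m}\,\xi_I,\qquad
\bar h_{i,m}\,\xi_I=\langle\mathbf n_I-\bar{\mathbf n}_I\rangle_{i,m}\,\xi_I .
\]
We will use the following elementary fact. If commuting operators on a finite dimensional space do not have $0$ as a joint eigenvalue, then some linear combination of them is invertible.

\begin{lem}\label{lem: w}
The element $\bw$ is rational in $\bt$, and regular at admissible points.
\end{lem}

\begin{proof}
Let $\chi_{i,m}$ be the eigenvalue of $h_{i,m}$ on $v$. Theorem \ref{thm: twist} gives $\Delta(h_{i,m})\bw=\chi_{i,m}\bw$. For $I\ne\varnothing$, this expresses $(h_{i,m}-\chi_{i,m}+\langle\mathbf n_I\rangle_{i,m})\bw_I$ through the $\bw_{I'}$ with $I'\subsetneq I$, with coefficients regular at admissible points. At such a point the support of $\mathbf n_I$ is not contained in $\Sigma_V$, so some combination of these operators is invertible. Induct on $|I|$.
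\end{proof}

\section{Off-shell overlaps}\label{sec: off}

In this section $\bt$ is arbitrary. We show that the overlaps of all states with bond space $M$ are controlled by a single element $Z$.

By Theorem \ref{thm: coproduct}, the commuting elements $\Delta(H_{i,m})\in\Ui\otimes\PP$ act on $M\otimes\cS$. We identify elements $Y$ of the algebra $\End(M)\otimes\cS$ with linear maps $M\to M\otimes\cS$. We call $Y$ \emph{equivariant} if it intertwines every $H_{i,m}$ with $\Delta(H_{i,m})$. This means that $Y$ is killed by the commuting operators
\[
L_{i,m}(Y)=[H_{i,m},Y]+\bar h_{i,m}(Y)+(1\otimes\rho)(\Omega_{i,m})\,Y .
\]
These operators are triangular with respect to inclusion of subsets. Their diagonal block at $I$ is
\[
L^I_{i,m}=\ad H_{i,m}+\langle\mathbf n_I-\bar{\mathbf n}_I\rangle_{i,m}.
\]

\begin{lem}\label{lem: resonance}
Let $\bt$ be admissible. If $I$ is not a union of pairs of $\bt$, then some linear combination of the $L^I_{i,m}$ is invertible at $\bt$.
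\end{lem}

\begin{proof}
Choose $a\in I$ which is not paired with an element of $I$. Then $(i_a,t_a)$ lies in the support of $\mathbf n_I-\bar{\mathbf n}_I$, but not in $\Sigma_M$. So $0$ is not a joint eigenvalue.
\end{proof}

\begin{lem}\label{lem: Z}
An equivariant element is determined by its constant term. There is an equivariant element $Z$ with constant term $1$. It is regular at admissible points without pairs, and $Z_I$ depends only on the $t_a$ with $a\in I$.
\end{lem}

\begin{proof}
Fix an admissible point without pairs. By Lemma \ref{lem: resonance}, a generic finite linear combination $L$ of the $L_{i,m}$ is invertible there on the subspace $\mathcal E$ of elements with zero constant term. Hence $L|_{\mathcal E}$ is invertible over $\C(\bt)$, which gives uniqueness. Put $Z=1-(L|_{\mathcal E})^{-1}L(1)$. It is regular at the chosen point. Each $L_{i,m}(Z)$ lies in $\mathcal E$ and is killed by $L$, so it is zero. For the last claim, set $\xi_a=0$ for $a\notin I$ and apply uniqueness.
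\end{proof}

For a tuple $\mathbf y=(y_1,\dots,y_n)$, we also write $\mathbf y$ for the automorphism $\xi_a\mapsto y_a\xi_a$ of $\cS$. Two cases are important:
\[
\Lambda_a=\lambda_{i_a}(t_a),\qquad\sigma_a=\prod_{b\ne a}s_{ab}.
\]
The Bethe equations say that $\Lambda=\sigma$.

\begin{pro}\label{pro: sum}
In $\End(M)\otimes\cS$, we have $f(\bw)=Z\,G\,\Lambda(Z)^{-1}$.
\end{pro}

\begin{proof}
Consider the map
\[
\iota\colon\cS\to V\otimes\cS,\qquad\iota(x)=J(v\otimes\Lambda(x))=\bw\,\Lambda(x).
\]
Since $x^+_{i,r}v=0$ and $\sum_s t_a^{-s}\phi^+_{i,s}v=\lambda_i(t_a)v$, we have
\[
\Delta^D(x^+_{i,r})(v\otimes\Lambda(x))=v\otimes\Lambda\big(\rho(x^+_{i,r})x\big).
\]
Since $v$ is symmetric, $\Delta^D(\bar h_{i,m})(v\otimes\Lambda(x))=v\otimes\Lambda(\bar h_{i,m}x)$. By Theorem \ref{thm: twist}, the map $\iota$ commutes with $\N$ and with all $\bar h_{i,m}$. By Theorem \ref{thm: coproduct}, the map $1\otimes\iota$ then intertwines $\Delta(H_{i,m})$ with $(1\otimes\Delta)\Delta(H_{i,m})=(\Delta\otimes1)\Delta(H_{i,m})$. As $f$ is $\Ui$-linear, the composition
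\[
M\xrightarrow{\ Z\ }M\otimes\cS\xrightarrow{\ 1\otimes\iota\ }M\otimes V\otimes\cS\xrightarrow{\ f\otimes1\ }M\otimes\cS
\]
is equivariant. It equals $f(\bw)\Lambda(Z)$ and has constant term $G$. By \eqref{eq: GH}, the element $ZG$ is also equivariant with constant term $G$. The two agree by Lemma \ref{lem: Z}.
\end{proof}

Let $\tau_I(Y)=\Tr_M(Y_I)$, and $\tau=\tau_{\{1,\dots,n\}}$.

\begin{cor}\label{cor: sum}
We have $\Psi_f(w(\bt))=\tau\big(G\,\mathbf y(Z)^{-1}Z\big)$, where $y_a=\Lambda_a/\sigma_a$.
\end{cor}

\begin{proof}
The identity $\tau(YY')=\tau(Y'\sigma(Y))$ holds for $Y\in\End(M)$ and for $Y=\xi_a$, hence for all $Y$. In particular $\tau\circ\sigma=\tau$. Therefore
\[
\tau\big(ZG\Lambda(Z)^{-1}\big)=\tau\big(G\Lambda(Z)^{-1}\sigma(Z)\big)=\tau\big(G\,\mathbf y(Z)^{-1}Z\big).\qedhere
\]
\end{proof}

On shell we have $\mathbf y=1$. For $n>0$, a nonzero overlap can thus come only from the poles of $Z$.

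\section{Auxiliary calculations - residues}\label{sec: aux}

We now find these poles. Fix $i\in\I_0$, drop it from the notation, and write $q$ for $q_i$. Put
\[
a(t)=\sum_{r\ge0}A_rt^r,\qquad g(t)=\nu^{-1}(\Theta(t)-1).
\]

\begin{lem}\label{lem: aA}
With $a=a(t)$ and $g=g(t)$, we have
\begin{align}
q^2aA_0-A_0a&=(q^2-1)a^2-g,\label{eq: aA0}\\
q^2A_{-1}a-aA_{-1}&=t^{-1}g-t(q^2-1)a^2.\label{eq: aA1}
\end{align}
\end{lem}

\begin{proof}
Note that $\sum_{d\ge-1}\theta_{d+1}t^{|d|}=(t^{-1}-t)g$. Multiply \eqref{eq: AA} by $\frac12t^{r+s+1}$ and sum over $r,s\ge0$. The result is $q^2a(a-A_0)-(a-A_0)a=g$, which is \eqref{eq: aA0}. Next put $r=-1$ in \eqref{eq: AA}, multiply by $t^{s+1}$ and sum over $s\ge-1$. After cancelling \eqref{eq: H1}, we obtain
\[
q^2A_{-1}a-aA_{-1}+t(q^2aA_0-A_0a)=(t^{-1}-t)g .
\]
Together with \eqref{eq: aA0}, this gives \eqref{eq: aA1}.
\end{proof}

\begin{pro}\label{pro: two}
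The series $a(t)$ and $\Theta(t)$ act on $M$ by rational functions. If $i_1=i_2=i$ and $(t_1,t_2)=(t,u)$, then $Z_{\{1\}}=-\nu\,a(t)$ and
\[
Z_{\{1,2\}}=\nu^2\big(a(t)a(u)+\mu\,a(t)^2\big)+\frac{\nu\,\zeta\,\Theta(t)}{1-tu},
\]
where $\mu=(q^2-1)t/(u-q^2t)$ and $\zeta=(u-t)/(u-q^2t)$.
\end{pro}

\begin{proof}
These coefficients involve only the components of $\Omega_{i,1}$ with weight in $\Z\alpha_i$. By Lemma \ref{lem: weak}, we may compute them with $\Delta_{[i]}$. Substituting \eqref{eq: Di} in \eqref{eq: H1} and using $x^+_0x^+_{-1}=q^2x^+_{-1}x^+_0$, we find that their sum is
\[
[2]\nu\,\big(-A_{-1}\otimes x_0^+-A_0\otimes x^+_{-1}+1\otimes x^+_{-1}x^+_0\big).
\]
Put $\partial=[2]^{-1}\ad H_{i,1}$, $e(t)=t-t^{-1}$ and $b(t)=A_{-1}+t^{-1}A_0$. The coefficient of $\xi_1$ in $L_{i,1}(Z)=0$ is $(\partial+e(t))Z_{\{1\}}=\nu\,b(t)$. On the other hand, \eqref{eq: HA} gives
\begin{equation}\label{eq: da}
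(\partial+e(t))\,a(t)=-b(t).
\end{equation}
The operator $\partial+e(t)$ is invertible over $\C((t))$. Hence $Z_{\{1\}}=-\nu a(t)$, and $a(t)$ is rational. So is $\Theta(t)$, by \eqref{eq: aA0}.

Let $s=s_{21}=(q^2u-t)/(u-q^2t)$ and $\mathcal L=\partial+e(t)+e(u)$. The coefficient of $\xi_1\xi_2$ in $L_{i,1}(Z)=0$ is
\[
\mathcal L Z_{\{1,2\}}=-\nu^2\big(b(t)a(u)+s\,b(u)a(t)\big)-\nu(t^{-1}+su^{-1}).
\]
Write $a=a(t)$ and $Z_{\{1,2\}}=\nu^2(a\,a(u)+\mu a^2)+Z'$. Using \eqref{eq: da} and the Leibniz rule, we get $\mathcal LZ'=\nu^2\mathcal B-\nu(t^{-1}+su^{-1})$, where
\[
\mathcal B=a\,b(u)-s\,b(u)\,a+\mu\big(b(t)a+a\,b(t)+(e(t)-e(u))a^2\big).
\]
The scalars satisfy
\begin{gather*}
1+\mu=\zeta,\qquad\mu-s=-q^2\zeta,\qquad \frac1u+\frac\mu t=\frac{q^2\zeta}u,\qquad\frac\mu t-\frac su=-\frac\zeta u,\\
\mu\,(e(t)-e(u))=-(q^2-1)\zeta\,(t+u^{-1}),\qquad t^{-1}+su^{-1}=\zeta\,(t^{-1}+u^{-1}).
\end{gather*}
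Therefore, by Lemma \ref{lem: aA},
\begin{align*}
\mathcal B&=\zeta\big(aA_{-1}-q^2A_{-1}a+u^{-1}(q^2aA_0-A_0a)-(q^2-1)(t+u^{-1})a^2\big)\\
&=-\zeta\,(t^{-1}+u^{-1})\,g(t).
\end{align*}
Hence $\mathcal LZ'=-\nu\zeta(t^{-1}+u^{-1})\Theta(t)$. Finally, $\mathcal L$ is invertible over $\C(t,u)$, and it multiplies $\Theta(t)$ by $e(t)+e(u)=(t^{-1}+u^{-1})(tu-1)$.
\end{proof}

The other Bethe roots do not affect this singularity. Keep the notation of Proposition \ref{pro: two}, and put
\[
\eps=tu-1,\qquad\eta=\xi_1\xi_2,\qquad\Gamma=-\nu\,\zeta\,\Theta(t).
\]
By Lemma \ref{lem: Z}, applied with $n=1$, and \eqref{eq: aA0}, the operators $a(t)$, $a(u)$ and $\Gamma$ are regular at admissible points.

\begin{lem}\label{lem: pole}
At an admissible point whose only pair is $\{1,2\}$, we have $Z=\widetilde Z\,(1+\eps^{-1}\Gamma\eta)$ with $\widetilde Z$ regular.
\end{lem}

\begin{proof}
Define $\widetilde Z=Z(1-\eps^{-1}\Gamma\eta)$. We have $\bar h_{j,m}\eta=c_{j,m}\eta$, where $c_{j,m}$ is a Laurent polynomial in $t,u$ divisible by $\eps$. Since $\Gamma$ commutes with $H_{j,m}$ and $\eta^2=0$,
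\[
L_{j,m}(\widetilde Z)=-\eps^{-1}c_{j,m}\,\widetilde Z\,\Gamma\eta .
\]
This expresses $L^I_{j,m}(\widetilde Z_I)$ through the $\widetilde Z_{I'}$ with $I'\subsetneq I$, with regular coefficients. We now induct on $|I|$, starting from $\widetilde Z_\varnothing=1$. For $I=\{1,2\}$, the coefficient $\widetilde Z_I$ is regular by Proposition \ref{pro: two}. For any other nonempty $I$, it is regular by Lemma \ref{lem: resonance}.
\end{proof}

\section{On-shell overlaps}\label{sec: on}

We can now state and prove the main theorem. Let $\bt^0$ be an admissible solution of \eqref{eq: bethe} with exactly $p$ pairs. Renumbering the roots multiplies $w(\bt)$ by a product of the $s_{ab}$. So we may assume that the pairs are $\{2j-1,2j\}$ for $1\le j\le p$. Let $i(j)$ be the colour of the $j$-th pair, and let $u_j=t^0_{2j-1}$. For $j\ne k$, put
\[
\kappa_{jk}=\vartheta_{jk}(u_j/u_k)+\vartheta_{jk}(u_ju_k),\qquad\vartheta_{jk}(x)=x\frac{d}{dx}\log\mathsf s_{i(j),i(k)}(x).
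\]
The \emph{Gaudin matrix} $\cG^+$ is the $p\times p$ matrix with entries
\[
\cG^+_{jj}=\mathsf X_j-\sum_{k\ne j}\kappa_{jk},\qquad\cG^+_{jk}=\kappa_{jk},\qquad\text{where}\quad
\mathsf X_j=u_j\frac{\lambda'_{i(j)}(u_j)}{\lambda_{i(j)}(u_j)} .
\]

\begin{thm}\label{thm: main}
Let $\g$ be any simple Lie algebra, let $v\in V$ be symmetric, and let $f\colon M\otimes V\to M$ be a $\Ui$-homomorphism. Let $\bt^0$ be an admissible solution of the Bethe equations with $p$ pairs.
\begin{enumerate}
\item If $2p<n$, then $\Psi_f(w(\bt^0))=0$.
\item If $2p=n$, so that $\bt^0=(u_1,u_1^{-1},\dots,u_p,u_p^{-1})$, then
\[
\Psi_f(w(\bt^0))=\prod_{j=1}^p\frac{\nu_{i(j)}(1-u_j^2)}{1-q_{i(j)}^2u_j^2}\cdot
\Tr_M\Big(G\prod_{j=1}^p\Theta_{i(j)}(u_j)\Big)\cdot\det\cG^+ .
\]
\end{enumerate}
\end{thm}

For the proof, we treat the $y_a$ in Corollary \ref{cor: sum} as independent variables and expand near $(\bt,\mathbf y)=(\bt^0,1)$. Let $\mm$ be the maximal ideal of this point.

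\subsection{A recursion}
Let $\eps_j,\eta_j,\Gamma_j$ be the quantities of Lemma \ref{lem: pole} for the $j$-th pair. The $\eps_j$ are part of a system of local coordinates. For $j\ne k$, let $\varsigma_{jk}$ be the product of the four $s_{ab}$ with $a$ in the $j$-th pair and $b$ in the $k$-th pair. Substitute $t_{2j}=(1+\eps_j)/t_{2j-1}$, and use $\mathsf s(x)\mathsf s(x^{-1})=1$ and the symmetry of $v$. This gives
\begin{equation}\label{eq: first order}
\varsigma_{jk}\equiv1+\kappa_{jk}(\eps_j-\eps_k),\qquad\Lambda_{2j-1}\Lambda_{2j}\equiv1+\mathsf X_j\eps_j\mod\mm^2 .
\end{equation}

For $P\subset\{1,\dots,p\}$, let $I(P)$ consist of the pairs indexed by $P$ together with all unpaired indices. Let $\mathcal C\subset\End(M)$ be the commutant of the $H_{i,m}$. For $C\in\mathcal C$, define
\[
\Phi_P(C)=\tau_{I(P)}\big(C\,\mathbf y(Z)^{-1}Z\big)\prod_{j\in P}\eps_j .
\]
It depends only on the variables indexed by $I(P)$. For $j\in P$, define scalars $r^P_j$ and $\sigma^P_j$ by
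\[
\xi_{I(P\setminus j)}\,\eta_j=r^P_j\,\xi_{I(P)},\qquad\eta_j\,\xi_{I(P\setminus j)}=\sigma^P_j\,\xi_{I(P\setminus j)}\,\eta_j .
\]
We have $\sigma^P_j=\sigma_{2j-1}\sigma_{2j}\prod_{k\notin P}\varsigma_{jk}^{-1}$. By \eqref{eq: bethe} and \eqref{eq: first order}, it follows that $\sigma^P_j(\bt^0)=1$. If $2p=n$, then $\sigma_j^P=\prod_{k\in P\setminus j}\varsigma_{jk}$ and $r^P_j(\bt^0)=1$.

\begin{lem}\label{lem: recursion}
The function $\Phi_P(C)$ is regular at $(\bt^0,1)$. It vanishes on $\mathbf y=1$ if $I(P)\ne\varnothing$. For $j\in P$, on the hypersurface $\eps_j=0$ we have
\[
\Phi_P(C)=r^P_j\,\big(1-y_{2j-1}y_{2j}\,\sigma^P_j\big)\,\Phi_{P\setminus j}(\Gamma_jC).
\]
\end{lem}

\begin{proof}
The vanishing is clear, since $Z^{-1}Z=1$. Near $\bt^0$, the element $Z$ is regular away from the hypersurfaces $\eps_j=0$, by Lemma \ref{lem: Z}. At a generic point of $\eps_j=0$, Lemma \ref{lem: pole} gives
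\[
\mathbf y(Z)^{-1}Z=\big(1-y_{2j-1}y_{2j}\,\eps_j^{-1}\Gamma_j\eta_j\big)\,Q\,\big(1+\eps_j^{-1}\Gamma_j\eta_j\big),
\]
where $Q=\mathbf y(\widetilde Z)^{-1}\widetilde Z$ is regular. Since $\eta_jQ\eta_j=0$, the pole is simple. Thus the rational function $\Phi_P(C)$ has no polar divisor through $(\bt^0,1)$, and so it is regular there.

The residue along $\eps_j=0$ is $Q\Gamma_j\eta_j-y_{2j-1}y_{2j}\Gamma_j\eta_jQ$. Only $Q_{I(P\setminus j)}$ contributes to its coefficient at $I(P)$. This equals $(\mathbf y(Z)^{-1}Z)_{I(P\setminus j)}$, because $\widetilde Z$ and $Z$ agree modulo $\eta_j$. The formula now follows from the cyclicity of the trace and $[\Gamma_j,C]=0$.
\end{proof}

\subsection{The Gaudin determinant}
Let $D_P$ be the matrix with rows and columns indexed by $P$, and entries
\[
(D_P)_{jj}=1-y_{2j-1}y_{2j}+\sum_{k\in P\setminus j}\kappa_{jk}\eps_k,\qquad(D_P)_{jk}=-\kappa_{jk}\eps_k\quad(j\ne k).
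\]

\begin{lem}\label{lem: leading}
Modulo $\mm^{|P|+1}$, we have
\[
\Phi_P(C)\equiv
\begin{cases}
0&\text{if }2p<n,\\
\Tr_M\big(C\prod_{j\in P}\Gamma_j(\bt^0)\big)\det D_P&\text{if }2p=n.
\end{cases}
\]
\end{lem}

\begin{proof}
We induct on $|P|$. If $P=\varnothing$ and $2p=n$, both sides equal $\Tr_MC$. If $P=\varnothing$ and $2p<n$, then $\Phi_P(C)\in\mm$ by Lemma \ref{lem: recursion}.

Let $P\ne\varnothing$, and let $\mathcal R$ be the difference of the two sides. We claim that, for each $j\in P$, the restriction of $\mathcal R$ to $\eps_j=0$ lies in $\mm^{|P|+1}$. We use the recursion of Lemma \ref{lem: recursion}. The inductive hypothesis applies to $\Gamma_jC$, since it is linear in $C$ and $\Gamma_jC$ is a regular $\mathcal C$-valued function. The factor $1-y_{2j-1}y_{2j}\sigma^P_j$ lies in $\mm$, which settles the case $2p<n$. If $2p=n$, then by \eqref{eq: first order} this factor is congruent to $(D_P)_{jj}$ modulo $\mm^2$ on $\eps_j=0$. On the same hypersurface, the off-diagonal entries in the $j$-th column of $D_P$ vanish, and $\det D_P=(D_P)_{jj}\det D_{P\setminus j}$. The claim follows.

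Consequently, the Taylor polynomial of $\mathcal R$ of degree $|P|$ is divisible by each $\eps_j$ with $j\in P$. It therefore equals $c\prod_{j\in P}\eps_j$ for a constant $c$. Now set $\mathbf y=1$. Then $\Phi_P(C)=0$, and $\det D_P=0$ because the entries of each row sum to zero. Hence $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $P=\{1,\dots,p\}$ and $C=G$, which lies in $\mathcal C$ by \eqref{eq: GH}. Substitute $y_a=\Lambda_a/\sigma_a$. By the Bethe equations, these functions are regular and equal to $1$ at $\bt^0$. By Corollary \ref{cor: sum}, the function $\Phi_P(G)$ becomes $\Psi_f(w(\bt))\,\eps_1\cdots\eps_p$. The first factor is regular at $\bt^0$ by Lemma \ref{lem: w}, so its value there is determined by $\Phi_P(G)$ modulo $\mm^{p+1}$. Part (1) now follows from Lemma \ref{lem: leading}.

If $2p=n$, then \eqref{eq: first order} gives
\[
y_{2j-1}y_{2j}\equiv1+\mathsf X_j\eps_j-\sum_{k\ne j}\kappa_{jk}(\eps_j-\eps_k)\mod\mm^2 .
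\]
Hence $(D_P)_{jk}\equiv-\cG^+_{jk}\eps_k$ modulo $\mm^2$, for all $j$ and $k$. By Lemma \ref{lem: leading},
\[
\Psi_f(w(\bt^0))=\Tr_M\Big(G\prod_j\big(-\Gamma_j(\bt^0)\big)\Big)\det\cG^+ .
\]
It remains to note that $\zeta=(1-u_j^2)/(1-q_{i(j)}^2u_j^2)$ at $(t,u)=(u_j,u_j^{-1})$.
\end{proof}

\section{Application to $q$-characters}\label{sec: qchar}

We end by interpreting the factor of the overlap formula which depends on the state. Let $M=\bigoplus_\gamma M_\gamma$ be the decomposition into joint generalized eigenspaces of the $\Theta_i(z)$, with eigenvalues $\gamma=(\gamma_i(z))_{i\in\I_0}$. The boundary $q$-character of \cite{LP} encodes the formal sum $\sum_\gamma\dim(M_\gamma)[\gamma]$. We weight its terms by the vacuum operator:
\[
\chi^\imath_q(M;G)=\sum_\gamma\Tr_{M_\gamma}(G)\,[\gamma].
\]

\begin{cor}\label{cor: qchar}
The trace in Theorem \ref{thm: main}(2) is the image of $\chi^\imath_q(M;G)$ under the evaluation $[\gamma]\mapsto\prod_j\gamma_{i(j)}(u_j)$.

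If $M$ is the restriction of a $\U$-module $W$, then each $\gamma$ comes from a monomial of the $q$-character of $W$. As a rational function of $u_1,\dots,u_p$, its evaluation is obtained from that monomial by the substitution
\[
Y_{i,b}\mapsto q_i^{\deg Q_i}\,\frac{Q_i(bq_i^{-1})}{Q_i(bq_i)},\qquad Q_i(z)=\prod_{j:\,i(j)=i}(1-zu_j)(1-zu_j^{-1}).
\]
\end{cor}

\begin{proof}
By \eqref{eq: GH}, the operator $G$ preserves $M_\gamma$ and commutes with the nilpotent parts of the $\Theta_i(u)$. These parts therefore do not contribute to the trace. For the second claim, apply the counit to the first factor in Theorem \ref{thm: coproduct}. It shows that $\Theta_i(z)$ and $\phi_i^-(z^{-1})\phi_i^+(z)$ have the same joint eigenvalues on $W$. The variable $Y_{i,b}$ stands for the eigenvalue $q_i(1-zbq_i^{-1})/(1-zbq_i)$ of $\phi_i^\pm(z)$ \cite{FR}. Multiplying its values at all the points $u_j^{\pm1}$ of colour $i$ gives the substitution.
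\end{proof}

This substitution has the same form as the one in the Frenkel--Reshetikhin formula for eigenvalues of transfer matrices. Theorem \ref{thm: main}, however, does not require $M$ to be a restriction. We give two examples where it is not presented as one.

\begin{exam}
Suppose that $A_{i,0}$ and $A_{i,-1}$ commute on $M$. By \eqref{eq: H1} and \eqref{eq: HA}, we then have $A_{i,r+2}=A_{i,r}$ on $M$, and \eqref{eq: aA1} gives
\begin{equation}\label{eq: commuting}
\Theta_i(t)=1+\frac{q_i\nu_i^2\,t\,(A_{i,0}+tA_{i,-1})(A_{i,-1}+tA_{i,0})}{(1-t^2)^2}.
\end{equation}
For the trivial module, $\Theta_i(t)=1$ and the trace in Theorem \ref{thm: main} is just $\Psi_f(v)$. For $\g=\mathfrak{sl}_2$ and $\dim M=1$, the scalars $A_{0}$ and $A_{-1}$ are arbitrary. This is the setting of the two-site states of the XXZ chain studied in \cite{Poz}.
\end{exam}

\begin{exam}
Let $\g$ be simply laced of rank at least two. Let $M$ be a simple module over the algebra generated by involutions $e_j$ $(j\in\I)$ which anticommute for adjacent nodes and commute otherwise. Choose $c$ with $c^2=-(1+q)^{-2}$. Then $B_j\mapsto c\,e_j$ makes $M$ a $\Ui$-module, since the defining relation for adjacent nodes is
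\[
B_i^2B_j-[2]_qB_iB_jB_i+B_jB_i^2=-q^{-1}B_j .
\]
For $\mathfrak{sl}_3$ the $e_j$ are Pauli matrices, as in the basic state of \cite{LKZ}.

For adjacent nodes, $\TT_j(B_i)=B_iB_j-qB_jB_i$ acts as $(1+q)c^2e_ie_j$, whose square is $c^2$. By induction on length, each $\TT_y(B_i)$ has square $c^2$ and is a multiple of the monomial in the $e_j$ whose exponents are the coefficients of $y(\alpha_i)$. Hence $A_{i,-1}A_{i,0}$ is a multiple of the monomial attached to the basic imaginary root, which is central. So $A_{i,-1}=\epsilon_iA_{i,0}$ for a sign $\epsilon_i$, and \eqref{eq: commuting} becomes
\[
\Theta_i(t)=\frac{(1-\epsilon_iqt)(1-\epsilon_iq^{-1}t)}{(1-\epsilon_it)^2}.
\]
For these states, in every simply laced type including $\mathsf E_8$, the overlap is thus $\Psi_f(v)\det\cG^+$ times a product of explicit factors, one for each pair of roots.
\end{exam}

\end{document}
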